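\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\Bi}[1]{{}_{#1}\mathsf{M}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Monoidal equivalences between categories of bimodules}
\author{Claude}
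\date{Autonomous unpublished manuscript}

\maketitle

Let $k$ be a commutative ring. Following M.~Takeuchi \cite{Takeuchi}, two
$k$-algebras $R$ and $S$ are called $\sqrt{\text{Morita}}$ equivalent if their
bimodule categories $\Bi R$ and $\Bi S$ are equivalent as $k$-linear monoidal
categories. This is the relation along which the base algebra of a bialgebroid
can be changed \cite{Schauenburg}. There are two familiar sources of such
equivalences: one can replace $R$ by a Morita equivalent algebra, and one can
replace it by $A\ot R$, with $A$ an Azumaya $k$-algebra. Takeuchi proved that
the algebras $\sqrt{\text{Morita}}$ equivalent to $k$ itself are exactly the
Azumaya algebras. The problem is to find all the equivalences for a general
$R$. As far as we know this has not been done, even for algebras over
$\mathbb C$.

We solve this problem for faithfully flat algebras over an arbitrary $k$, and
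so for all nonzero algebras over a field. Every monoidal equivalence
$\Bi R\to\Bi S$ has a class in the \'etale cohomology group $H^2(k,\Gm)$, and it
is a Morita equivalence twisted by that class (Theorem \ref{thm: main}). It
comes from the two familiar sources if and only if its class is torsion. Over
an algebraically closed field, therefore, the monoidal category $\Bi R$
determines $R$ up to Morita equivalence. Over a general base there is a third
source: Subsection \ref{ss: plane} gives faithfully flat algebras over a
complex affine surface which are $\sqrt{\text{Morita}}$ equivalent, although
no Azumaya algebra over the base relates them. We do not obtain a
classification without faithful flatness, and Subsection \ref{ss: flat} shows
that the theorem is then false as it stands.

The proof has two parts. In Section \ref{sec: twist} we carry the Sweedler
coring $R\ot R$ across the equivalence and show that its comodules form an
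invertible $k$-linear category. Takeuchi already described monoidal functors by
corings, and the link between the monoidal category $\Bi R$ and descent data
appears in the computation of its center by Agore, Caenepeel and Militaru
\cite{ACM}. In Section \ref{sec: gerbes} we identify invertible categories with
gerbes. Stefanich \cite{Stefanich} has proved this for $G$-rings, and for
arbitrary rings under a compact generation hypothesis. We give a direct proof,
over any $k$, for the Grothendieck categories that we need. Its idea, to find
an idempotent among operators of finite rank, goes back to the work of Taylor
and Raeburn on the bigger Brauer group \cite{Taylor, RT}.

\section{Twists}

Categories and functors are $k$-linear, bimodules are $k$-central, and $\ot$
means $\ot_k$. We write $\M_R$ for the category of right $R$-modules and
$\Fun$ for categories of cocontinuous functors.

Locally presentable categories and cocontinuous functors form a closed
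symmetric monoidal 2-category, with product $\bt$ and unit $\M_k$; see
\cite{BCJ}. We use the following facts about it.
\begin{enumerate}
\item $\D\bt\M_R$ is the category $\D_R$ of objects of $\D$ with a right
$R$-action.
\item $M\mapsto -\ot_RM$ is an equivalence $\Bi R\simeq\Fun(\M_R,\M_R)$, which
turns $\ot_R$ into composition in the reverse order (Eilenberg--Watts).
\item If $\D$ and $\D'$ are Grothendieck categories, then so is $\D\bt\D'$
\cite{LRS}.
\end{enumerate}
Thus $\D_R$ is a right module category over $\Bi R$, with action $y\ot_RM$. A
monoidal equivalence $\Phi\colon\Bi R\to\Bi S$ turns a right $\Bi S$-module
category $\N$ into a right $\Bi R$-module category $\Phi^*\N$.

\begin{defi}
A \emph{twist} over $k$ is a Grothendieck category $\A$ such that
$\A'\bt\A\simeq\M_k$ for some Grothendieck category $\A'$. The equivalence
classes of twists form an abelian group $\Tw(k)$ under $\bt$.

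A monoidal equivalence $\Phi\colon\Bi R\to\Bi S$ is \emph{implemented} by $\A$
if $\A_R\simeq\Phi^*\M_S$ as right $\Bi R$-module categories.
\end{defi}

\begin{lem}\label{lem: construct}
Let $\A$ be a twist. Every equivalence of categories $\Theta\colon\A_R\to\M_S$
determines a monoidal equivalence $\Phi\colon\Bi R\to\Bi S$, implemented by
$\A$, with
\[
\Theta(y\ot_RM)\cong\Theta(y)\ot_S\Phi(M).
\]
\end{lem}
\begin{proof}
The 2-functor $\A\bt-$ is a biequivalence. So it induces a monoidal
equivalence $\Fun(\M_R,\M_R)\to\Fun(\A_R,\A_R)$. Conjugate by $\Theta$ and use
(2).
\end{proof}

For an Azumaya $k$-algebra $A$ the category $\M_A$ is a twist, and
$(\M_A)_R=\M_{A\ot R}$. Then $\Theta$ is given by an invertible
$(A\ot R)$-$S$-bimodule $P$, and
\begin{equation}\label{eq: Azumaya}
\Phi(M)=P^{-1}\ot_{A\ot R}(A\ot M)\ot_{A\ot R}P .
\end{equation}
The equivalences isomorphic to one of these will be called \emph{of Azumaya
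type}. They are exactly those implemented by some $\M_A$.

Let $E=R\ot R$ be the Sweedler coring, that is, the comonoid in $\Bi R$ with
the outer actions and with
\[
\Delta(a\ot b)=(a\ot1)\ot_R(1\ot b),\qquad\varepsilon(a\ot b)=ab .
\]
For a right $\Bi R$-module category $\N$, let $\N^E$ be the category of right
$E$-comodules in $\N$. Equivalent module categories have equivalent categories
of comodules. The next lemma is faithfully flat descent.

\begin{lem}\label{lem: descent}
Let $R$ be faithfully flat over $k$ and let $\D$ be a Grothendieck category.
Then $x\mapsto x\ot R$ is an equivalence $\D\simeq(\D_R)^E$. In particular, a
cocontinuous functor $\D\to\D'$ between Grothendieck categories is an
equivalence if the induced functor $\D_R\to\D'_R$ is.
\end{lem}
\begin{proof}
The module $R$ is a filtered colimit of finite free modules, so $-\ot R$ is
exact on $\D$. The unit $k\to R$ is injective with flat cokernel, so
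$0\to k\to R\to R/k\to0$ is a filtered colimit of split exact sequences. Hence
$x\to x\ot R$ is a monomorphism for all $x$. The left adjoint
$-\ot R\colon\D\to\D_R$ is therefore exact and conservative, and it is comonadic
by Beck's theorem. Its comonad is $y\mapsto y\ot R=y\ot_RE$.
\end{proof}

\section{The twist of a monoidal equivalence}\label{sec: twist}

In this section $R$ and $S$ are faithfully flat over $k$, and
$\Phi\colon\Bi R\to\Bi S$ is a monoidal equivalence. Then $C=\Phi(E)$ is an
$S$-coring. Let
\[
\A_\Phi=(\Phi^*\M_S)^E
\]
be the category of right $C$-comodules. The forgetful functor
$U\colon\A_\Phi\to\M_S$ has the right adjoint $G=-\ot_SC$.

\begin{lem}\label{lem: flat}
$\A_\Phi$ is a Grothendieck category. Both $U$ and $G$ are exact, cocontinuous
and conservative.
\end{lem}
\begin{proof}
Since $M\ot_RE=M\ot R$, the functor $-\ot_RE$ is exact on $\Bi R$. Hence
$-\ot_SC$ is exact on $\Bi S$. If $N\to N'$ is a monomorphism in $\M_S$, then
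$S\ot N\to S\ot N'$ is a monomorphism in $\Bi S$. So
$S\ot(N\ot_SC)\to S\ot(N'\ot_SC)$ is injective, and faithful flatness of $S$
shows that $N\ot_SC\to N'\ot_SC$ is injective.

Thus $C$ is a flat left $S$-module. Its right comodules then form a
Grothendieck category, in which colimits and kernels are computed in $\M_S$
\cite[\S18]{BW}. This gives everything except that $G$ is conservative. The
counit of $E$ is an epimorphism, hence so is the counit of $C$. Therefore
$GN=0$ implies $N=0$, which suffices for an exact functor.
\end{proof}

For $r\in R$ define
\[
\rho_r\colon E\to E,\qquad\rho_r(a\ot b)=ar\ot b .
\]
These maps are bimodule maps and right $E$-comodule maps, and they form a right
action of $R$. So the maps $N\ot_S\Phi(\rho_r)$ make $GN$ a right $R$-module in
$\A_\Phi$. This lifts $G$ to a functor
\[
\widetilde G\colon\M_S\to(\A_\Phi)_R .
\]

\begin{pro}\label{pro: implement}
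$\widetilde G$ is an equivalence $\Phi^*\M_S\simeq(\A_\Phi)_R$ of right
$\Bi R$-module categories.
\end{pro}
\begin{proof}
We first make $\widetilde G$ a module functor. For $M\in\Bi R$, let
$E\ot_\rho M$ be the tensor product over $R$ formed with the action $\rho$ on
$E$ and the left action on $M$. It is a bimodule and a right $E$-comodule
through $E$, and it has a further right $R$-action through $M$. Define
\[
\omega_M\colon E\ot_\rho M\to M\ot_RE,\qquad
(a\ot b)\ot m\mapsto am\ot_R(1\ot b).
\]
Both sides are $M\ot R$, and $\omega_M$ is a natural isomorphism of bimodules
and of right $E$-comodules. It carries the further action of $r$ to
$M\ot_R\rho_r$. The map $\omega_R$ is the canonical identification, and
\[
\omega_{M\ot_RM'}=(M\ot_R\omega_{M'})\circ(\omega_M\ot_RM'),
\]
since both sides send $(a\ot b)\ot m\ot m'$ to $am\ot_Rm'\ot_R(1\ot b)$. The
functor $N\ot_S\Phi(-)$ is linear and cocontinuous, so it commutes with
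$-\ot_\rho M$. Applying it to $\omega_M$ gives coherent isomorphisms
\[
\widetilde G(N)\ot_RM\cong\widetilde G(N\ot_S\Phi(M)).
\]

Next let $x\in\A_\Phi$. The coaction $x\to GUx$ extends uniquely to a morphism
\[
\gamma_x\colon x\ot R\to\widetilde GUx
\]
in $(\A_\Phi)_R$. For $x=GN$ this morphism is obtained by applying
$N\ot_S\Phi(-)$ to
\[
E\ot R\to E\ot_RE,\qquad(a\ot b)\ot r\mapsto(a\ot1)\ot_R(r\ot b),
\]
which is bijective. A general comodule $x$ is the kernel of a morphism
$GUx\to GUGUx$, and both $-\ot R$ and $\widetilde GU$ are left exact. Hence
$\gamma_x$ is invertible for every $x$.

By Lemma \ref{lem: flat} and Beck's theorem, $G$ is monadic. So is the
forgetful functor $(\A_\Phi)_R\to\A_\Phi$. The functor $\widetilde G$ commutes
with these two functors, and the morphism of monads $-\ot R\to GU$ that it
induces is $\gamma$. As $\gamma$ is invertible, $\widetilde G$ is an
equivalence.
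\end{proof}

\begin{thm}\label{thm: twist}
$\A_\Phi$ is a twist. Up to equivalence, it is the only twist implementing
$\Phi$. If $\Psi\colon\Bi S\to\Bi T$ is another monoidal equivalence, with $T$
faithfully flat, then $\A_{\Psi\Phi}\simeq\A_\Psi\bt\A_\Phi$.
\end{thm}
\begin{proof}
Suppose that $\D$ is a Grothendieck category with $\D_R\simeq\Phi^*\M_S$ as
module categories. Lemma \ref{lem: descent} gives
\[
\D\simeq(\D_R)^E\simeq(\Phi^*\M_S)^E=\A_\Phi .
\]
This proves uniqueness. By Proposition \ref{pro: implement} there are
equivalences of module categories
\[
(\A_\Psi\bt\A_\Phi)_R\simeq\A_\Psi\bt\Phi^*\M_S=\Phi^*\bigl((\A_\Psi)_S\bigr)
\simeq\Phi^*\Psi^*\M_T .
\]
Since $\A_\Psi\bt\A_\Phi$ is a Grothendieck category, the uniqueness just
proved identifies it with $\A_{\Psi\Phi}$. Finally $\A_{\id}\simeq\M_k$ by Lemma
\ref{lem: descent}. Taking for $\Psi$ a quasi-inverse of $\Phi$ shows that
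$\A_\Phi$ is a twist.
\end{proof}

\section{Twists are gerbes}\label{sec: gerbes}

Fix a twist $\A$ over $k$. Since $\A\bt-$ is a biequivalence,
\begin{equation}\label{eq: endo}
\M_k\to\Fun(\A,\A),\qquad V\mapsto V\ot-
\end{equation}
is an equivalence. Since $\A$ is dualizable, we also have
$\Fun(\A,\A)\simeq\Fun(\A,\M_k)\bt\A$. So $\Fun(\A,\A)$ is generated under
colimits by the functors $F(-)\ot x$, with $F\in\Fun(\A,\M_k)$ and $x\in\A$.

By (\ref{eq: endo}) the identity functor is a finitely generated projective
object of $\Fun(\A,\A)$. It is therefore a retract of a finite sum
$\bigoplus_iF_i(-)\ot x_i$. Putting $F=\bigoplus F_i$ and $x=\bigoplus x_i$, we
obtain natural transformations
\[
\iota_y\colon y\to F(y)\ot x,\qquad\pi_y\colon F(y)\ot x\to y,\qquad
\pi_y\iota_y=\id_y .
\]
For $v\in F(y)$ write $\pi(v)=\pi_y\circ(v\ot-)\colon x\to y$. Naturality says
that
\begin{equation}\label{eq: nat}
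\pi(F(\varphi)v)=\varphi\circ\pi(v)\qquad\text{for }\varphi\colon y\to z .
\end{equation}
In particular $I=\pi(F(x))$ is a left ideal of $\End(x)$.

All of this is compatible with base change. If $k'$ is a commutative
$k$-algebra, then $\A_{k'}$ is a twist over $k'$. The same $F$, $\iota$ and
$\pi$ serve for it, with $x\ot k'$ in place of $x$, and
$F(x\ot k')=F(x)\ot k'$.

\begin{lem}\label{lem: field}
If $k$ is a field, then $I$ contains a nonzero idempotent.
\end{lem}
\begin{proof}
Let $q\colon y\to z$ be an epimorphism. Then $F(q)$ is surjective and has a
linear section $s$, and $\pi_y\circ(s\ot x)\circ\iota_z$ is a section of $q$. So
all short exact sequences in $\A$ split, and $\End(x)$ is von Neumann regular.
We have $x\ne0$ because $\A\neq0$, and $I\ne0$ because $\pi_x$ is an
epimorphism. If $0\neq a\in I$ and $aba=a$, then $ba$ is a nonzero idempotent in
$I$.
\end{proof}

\begin{lem}\label{lem: integral}
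Every element of $I$ is integral over $k$.
\end{lem}
\begin{proof}
Let $a=\pi(v)$ with $v\in F(x)$. Define a natural transformation
$\sigma\colon F\to F$ by $\sigma(u)=F(\pi(u))v$. By (\ref{eq: nat}),
$\pi(\sigma u)=\pi(u)a$. Choose an isomorphism of functors
$j\colon F(-)\ot x\to V\ot-$. Under $j$ and (\ref{eq: endo}), the endomorphism
$\tau=\sigma\ot a$ of $F(-)\ot x$ corresponds to an endomorphism $\bar\tau$ of
$V$. We claim that the image of $\bar\tau$ lies in a finitely generated
submodule.

Put $\varphi=j_x\circ(v\ot-)\colon x\to V\ot x$. Then
$\varphi a=\pi(F(\varphi)v)$. Since $F$ preserves filtered colimits,
$F(\varphi)v$ comes from $F(V_0\ot x)$ for some finitely generated submodule
$V_0\subseteq V$. Hence $\varphi a$ factors through a morphism
$\psi\colon x\to V_0\ot x$. The linear maps
\[
F(y)\to\Hom(x,V_0\ot y),\qquad u\mapsto(V_0\ot\pi(u))\circ\psi
\]
define a natural transformation $F(-)\ot x\to V_0\ot-$. Its composite with
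$V_0\ot-\to V\ot-$ is $j\tau$, because naturality of $j$ gives
\[
(V\ot\pi(u))\circ\varphi a=j_y\circ(\sigma u\ot-)\circ a .
\]
By (\ref{eq: endo}), $\bar\tau$ factors through $V_0$. This proves the claim.

The Cayley--Hamilton theorem for $\bar\tau|_{V_0}$ now gives a monic polynomial
$p\in k[t]$ with $p(\tau)\tau=0$. For every $i\ge 0$,
\[
\pi_x\circ\tau^i_x\circ(v\ot-)=\pi(\sigma^iv)\,a^i=a^{2i+1}.
\]
Therefore $a^3p(a^2)=0$.
\end{proof}

\begin{pro}\label{pro: local}
There is a faithfully flat \'etale $k$-algebra $k'$ such that
$\A_{k'}\simeq\M_{k'}$ as $k'$-linear categories.
\end{pro}
\begin{proof}
Since $\Spec k$ is quasi-compact, it suffices to trivialize $\A$ in an \'etale
neighbourhood of each prime $\pp$. Let $\kappa$ be the residue field of $\pp$.
During the proof we replace $k$ by \'etale neighbourhoods of $\pp$ without
changing the notation.

(1) Every element of $F(x)\ot\kappa$ is a scalar multiple of the image of an
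element of $F(x)$. So Lemma \ref{lem: field}, applied to $\A_\kappa$, gives an
$a\in I$ such that $a\ot\kappa$ is not nilpotent. By Lemma \ref{lem: integral}
there is a monic $q\in k[t]$ with $q(a)=0$. Over $\kappa$ write $q=t^rq_1$ with
$q_1(0)\ne0$.

A factorization into coprime monic polynomials lifts to an \'etale
neighbourhood with the same residue field. So we may assume that $q=gh$, where
$g$ and $h$ are monic lifts of $t^r$ and $q_1$, that $g_1g+h_1h=1$ in $k[t]$, and
that $h(0)$ is a unit. Put $e=g_1(a)g(a)$. This is an idempotent with
$h(a)e=0$. Since $h(0)$ is a unit, $e\in k[a]\,a\subseteq I$. Also
$e\ot\kappa\ne0$, for otherwise $h(a)\ot\kappa$ would be invertible and
$(a\ot\kappa)^r$ would vanish.

(2) Write $e=\pi(w)$ and let $\ell$ be the image of $e$. Identify
$\Hom(\ell,y)$ with the set of $\varphi\colon x\to y$ such that
$\varphi e=\varphi$. By (\ref{eq: nat}), the natural maps
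\[
\Hom(\ell,y)\to F(y),\quad\varphi\mapsto F(\varphi)w,\qquad\qquad
F(y)\to\Hom(\ell,y),\quad u\mapsto\pi(u)e
\]
exhibit $\Hom(\ell,-)$ as a retract of $F$. So $\Hom(\ell,-)$ is cocontinuous,
that is, $\ell$ is small and projective.

(3) By (\ref{eq: endo}) we have $\Hom(\ell,-)\ot\ell\cong L\ot-$ for some
$k$-module $L$. The Yoneda lemma gives $\Hom_k(L,V)\cong\Hom(\ell,V\ot\ell)$,
which is cocontinuous in $V$. Hence $L$ is finitely generated projective. The
canonical morphism $\ell\to\ell\ot\kappa$ is nonzero, so
\[
L\ot(\ell\ot\kappa)\cong\Hom(\ell,\ell\ot\kappa)\ot\ell\ne0,
\]
and $L\ot\kappa\neq0$. After localizing we may assume that $L$ is free of
positive rank. Then every $y$ is a direct summand of $\Hom(\ell,y)\ot\ell$, so
$\ell$ is a generator.

(4) It follows that $\A\simeq\M_B$ with $B=\End(\ell)$. Now (\ref{eq: endo})
says that $V\mapsto V\ot B$ is an equivalence $\M_k\to\Bi B$. So $B$ is a
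progenerator over $B\ot B^{\mathrm{op}}$ with endomorphism ring $k$, which means
that $B$ is Azumaya. An Azumaya algebra is \'etale locally a matrix algebra
\cite{Grothendieck}.
\end{proof}

For $\alpha\in H^2(k,\Gm)$, let $\M^\alpha$ be the Grothendieck category of
$\alpha$-twisted quasi-coherent sheaves on $\Spec k$ \cite{Lieblich}. Its
formation commutes with base change, and $\M^0=\M_k$. We choose the sign so
that $\M^{[A]}\simeq\M_A$ for an Azumaya algebra $A$ with class $[A]$.

\begin{thm}\label{thm: gerbes}
The map $\alpha\mapsto\M^\alpha$ is an isomorphism $H^2(k,\Gm)\cong\Tw(k)$.
\end{thm}
\begin{proof}
The tensor product of twisted sheaves gives a functor
$\M^\alpha\bt\M^\beta\to\M^{\alpha+\beta}$. It becomes an equivalence over an
\'etale cover splitting $\alpha$ and $\beta$, so it is an equivalence by Lemma
\ref{lem: descent}. Thus we have a homomorphism to $\Tw(k)$.

Let $\A$ be a twist. To an \'etale $k$-algebra $k'$ assign the groupoid of those
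$\ell\in\A_{k'}$ for which $-\ot_{k'}\ell\colon\M_{k'}\to\A_{k'}$ is an
equivalence. By Lemma \ref{lem: descent} this is a stack, and by Proposition
\ref{pro: local} it is locally nonempty. Any two of its objects differ by an
invertible $k'$-module, and their automorphism groups are $k'^\times$. So it is
a $\Gm$-gerbe $\mathcal G$.

For $y\in\A$, the assignment $\ell\mapsto\Hom(\ell,y\ot k')$ is a twisted
quasi-coherent sheaf on $\mathcal G$. The resulting functor is cocontinuous
and \'etale locally an equivalence, hence an equivalence. This proves
surjectivity. If $\M^\alpha\simeq\M_k$, then the image of $k$ is an invertible
$\alpha$-twisted sheaf, and so $\alpha=0$.
\end{proof}

\section{The classification}

We use Gabber's theorem \cite{Gabber}: for every commutative ring $k$, the
Brauer group $\Br(k)$ is the torsion subgroup of $H^2(k,\Gm)$.

\begin{thm}\label{thm: main}
Let $R$ and $S$ be faithfully flat algebras over a commutative ring $k$.
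\begin{enumerate}
\item Every monoidal equivalence $\Phi\colon\Bi R\to\Bi S$ is implemented by
$\M^\alpha$ for a unique $\alpha=\alpha(\Phi)\in H^2(k,\Gm)$. This class is
additive under composition.
\item $R$ and $S$ are $\sqrt{\text{Morita}}$ equivalent if and only if
$\M_S\simeq(\M^\alpha)_R$ for some $\alpha\in H^2(k,\Gm)$.
\item $\Phi$ is conjugation by an invertible $R$-$S$-bimodule if and only if
$\alpha(\Phi)=0$.
\item $\Phi$ is of Azumaya type if and only if $\alpha(\Phi)$ is torsion.
\end{enumerate}
\end{thm}
\begin{proof}
Theorems \ref{thm: twist} and \ref{thm: gerbes} give (1). Together with Lemma
\ref{lem: construct} they give (2). For an Azumaya algebra $A$, the equivalence
$\Phi$ has the form (\ref{eq: Azumaya}) if and only if it is implemented by
$\M_A\simeq\M^{[A]}$, that is, if and only if $\alpha(\Phi)=[A]$. The case $A=k$
is (3), and Gabber's theorem gives (4).
\end{proof}

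\begin{cor}\label{cor: torsion}
For a commutative ring $k$ the following are equivalent:
\begin{enumerate}
\item Every monoidal equivalence between the bimodule categories of two
faithfully flat $k$-algebras is of Azumaya type.
\item $H^2(k,\Gm)$ is a torsion group.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm: main} (4), it is enough to realize every class $\alpha$.
Choose a faithfully flat \'etale $k$-algebra $R$ splitting $\alpha$. Then
$(\M^\alpha)_R\simeq\M_R$, and Lemma \ref{lem: construct} gives a monoidal
autoequivalence of $\Bi R$ with class $\alpha$.
\end{proof}

\section{Examples}

\subsection{Fields and regular rings}

Over a field $k$ every nonzero algebra is faithfully flat, and
$H^2(k,\Gm)=\Br(k)$. So two nonzero $k$-algebras $R$ and $S$, of any dimension,
are $\sqrt{\text{Morita}}$ equivalent if and only if $S$ is Morita equivalent
to $D\ot R$ for a finite dimensional central division algebra $D$. If $k$ is
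algebraically closed or finite, then every monoidal equivalence
$\Bi R\to\Bi S$ is conjugation by an invertible bimodule. Over such a field
the $\sqrt{\text{Morita}}$ base change of bialgebroids \cite{Schauenburg} is
therefore always an ordinary Morita base change.

The group $H^2(k,\Gm)$ is torsion for every regular noetherian ring
\cite{Grothendieck}, so Corollary \ref{cor: torsion} applies to these rings. It
vanishes for $k=\mathbb Z$. Thus two rings which are faithfully flat over
$\mathbb Z$ have monoidally equivalent bimodule categories only if they are
Morita equivalent.

\subsection{Flatness is not enough}\label{ss: flat}

Let $k=\mathbb Z$, $R=\mathbb Q$, and let $S$ be the algebra of Hamilton
quaternions over $\mathbb Q$. Since
$\mathbb Q\ot_{\mathbb Z}\mathbb Q=\mathbb Q$, both bimodule categories are
monoidally equivalent to $\M_{\mathbb Q}$. But $H^2(\mathbb Z,\Gm)=0$, and $R$ is
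not Morita equivalent to $S$.

\subsection{Two planes glued along a cubic}\label{ss: plane}

Corollary \ref{cor: torsion} yields equivalences which are not of Azumaya type.
Here we find two algebras between which there is an equivalence, but none of
Azumaya type. The existence of non-torsion classes on singular surfaces has
been known since Mumford's example \cite{Grothendieck}; a reducible surface is
more convenient for the computation.

Let $f=y^2-x^3+x$. Let $Z\subset\mathbb A^2_{\mathbb C}$ be the curve $f=0$, and
let $\Gamma$ be the group of complex points of its projective closure. Then
$\Pic Z=\Gamma$. Put
\[
k=\mathbb C[x,y,t]/(t(t-f))\cong
\mathbb C[x,y]\times_{\mathbb C[x,y]/(f)}\mathbb C[x,y].
\]
So $X=\Spec k$ consists of two planes glued along $Z$. With the finite maps
$\nu\colon\mathbb A^2\sqcup\mathbb A^2\to X$ and $i\colon Z\to X$, there is an
exact sequence of \'etale sheaves
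\[
1\to\Gm\to\nu_*\Gm\to i_*\Gm\to1,
\]
in which a pair of units goes to their ratio on $Z$. Finite maps have no
higher \'etale direct images, and open subsets of $\mathbb A^2$ have trivial
Picard group. So for every nonzero $g\in\mathbb C[x]$ the connecting map is an
injection
\[
\Pic(Z_g)\hookrightarrow H^2(k[g^{-1}],\Gm),
\]
where $Z_g$ is the open set $g\ne0$. These injections are compatible with
restriction. For $g=1$ the map is bijective, as
$H^2(\mathbb A^2_{\mathbb C},\Gm)=0$. Hence $H^2(k,\Gm)=\Gamma$.

Choose $Q\in\Gamma$ of infinite order, and let $\alpha$ be the corresponding
class. Put
\[
g_1=x-x(2Q),\qquad g_2=x-x(Q),\qquad k_j=k[g_j^{-1}],\qquad R=k_1\times k_2 .
\]
Since $2Q\ne\pm Q$, the two open sets cover $X$, and $R$ is faithfully flat. We
have
\[
\Pic(Z_{g_1})=\Gamma/\langle2Q\rangle,\qquad
\Pic(Z_{g_2})=\Gamma/\langle Q\rangle .
\]
So $\alpha$ has order $2$ over $k_1$ and vanishes over $k_2$. By Gabber's
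theorem its restriction to $k_1$ is the class of an Azumaya $k_1$-algebra $B$.
The algebra $S=B\times k_2$ is faithfully flat over $k$, and
$(\M^\alpha)_R\simeq\M_S$. Therefore $R$ and $S$ are $\sqrt{\text{Morita}}$
equivalent over $k$.

Suppose that $S$ were Morita equivalent over $k$ to $A\ot R$, for an Azumaya
$k$-algebra $A$. Both algebras have center $R$. The Morita equivalence would
induce a $k$-algebra automorphism of $R$ carrying $[S]=\alpha|_R$ to $[A]|_R$.
Such an automorphism fixes all classes coming from $k$, so $\alpha|_R=[A]|_R$.
Now $[A]$ is a torsion point $T\in\Gamma$, and restriction to $k_1$ gives
$Q-T\in\langle2Q\rangle$. An odd multiple of $Q$ would then be torsion,
contrary to the choice of $Q$.

\begin{thebibliography}{99}

\bibitem{ACM} A. L. Agore, S. Caenepeel, G. Militaru, \textit{The center of the
category of bimodules and descent data for noncommutative rings}, J. Algebra
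Appl. \textbf{11} (2012) 1250102

\bibitem{BCJ} M. Brandenburg, A. Chirvasitu, T. Johnson-Freyd,
\textit{Reflexivity and dualizability in categorified linear algebra}, Theory
Appl. Categ. \textbf{30} (2015) 808--835

\bibitem{BW} T. Brzezi\'nski, R. Wisbauer, \textit{Corings and Comodules},
London Math. Soc. Lecture Note Series 309, Cambridge University Press, 2003

\bibitem{Gabber} O. Gabber, \textit{Some theorems on Azumaya algebras}, in
``Groupe de Brauer'', Lecture Notes in Math. \textbf{844}, Springer, 1981,
129--209

\bibitem{Grothendieck} A. Grothendieck, \textit{Le groupe de Brauer I, II, III},
in ``Dix expos\'es sur la cohomologie des sch\'emas'', North-Holland, 1968,
46--188

\bibitem{Lieblich} M. Lieblich, \textit{Twisted sheaves and the period-index
problem}, Compositio Math. \textbf{144} (2008) 1--31

\bibitem{LRS} W. Lowen, J. Ramos Gonz\'alez, B. Shoikhet, \textit{On the tensor
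product of linear sites and Grothendieck categories}, Int. Math. Res. Notices
2018, no. 21, 6698--6736

\bibitem{RT} I. Raeburn, J. L. Taylor, \textit{The bigger Brauer group and
\'etale cohomology}, Pacific J. Math. \textbf{119} (1985) 445--463

\bibitem{Schauenburg} P. Schauenburg, \textit{Morita base change in quantum
groupoids}, in ``Locally Compact Quantum Groups and Groupoids'', IRMA Lect.
Math. Theor. Phys. 2, de Gruyter, 2003

\bibitem{Stefanich} G. Stefanich, \textit{Classification of fully dualizable
linear categories}, \texttt{arXiv:2307.16337}

\bibitem{Takeuchi} M. Takeuchi, \textit{$\sqrt{\text{Morita}}$ theory: formal
ring laws and monoidal equivalences of categories of bimodules}, J. Math. Soc.
Japan \textbf{39} (1987) 301--336

\bibitem{Taylor} J. L. Taylor, \textit{A bigger Brauer group}, Pacific J. Math.
\textbf{103} (1982) 163--203

\end{thebibliography}

\end{document}
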